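\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\cs}{\chi'_s}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{The exact Brualdi--Quinn Massey bound for dense bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong chromatic index $\cs(G)$ is the least number of induced matchings that partition the edges of a graph $G$. Let $G$ be bipartite, with degrees at most $\Delta_A$ in one partite set and at most $\Delta_B$ in the other. Brualdi and Quinn Massey conjectured that $\cs(G)\le\Delta_A\Delta_B$, and this is now known up to a factor $1+o(1)$. We obtain the exact bound in the following form. For every constant $C$, if $\Delta_A$ and $\Delta_B$ are sufficiently large, then any $C\Delta_A\Delta_B$ edges of $G$ can be partitioned into $\Delta_A\Delta_B$ induced matchings. In particular, the conjecture of Faudree, Gy\'arf\'as, Schelp and Tuza that $\cs(G)\le\Delta(G)^2$ holds for all large bipartite graphs whose maximum degree is linear in their order.
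\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite, and they are simple unless we call them multigraphs. We write $N(v)$ for the set of neighbors of a vertex $v$ and $d(v)$ for its degree. We write $e(X,Y)$ for the number of edges between two vertex sets, and $x^+$ for $\max\{x,0\}$. Two distinct edges \emph{conflict} if they share an end, or if an end of one is adjacent to an end of the other. An \emph{induced matching} is a set of edges no two of which conflict. For $F\subseteq E(G)$, let $\cs(G,F)$ be the least number of induced matchings of $G$ that partition $F$. The \emph{strong chromatic index} of $G$ is $\cs(G)=\cs(G,E(G))$.

Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that $\cs(G)\le\frac54\Delta^2$ when $G$ has maximum degree $\Delta$. For large $\Delta$, Molloy and Reed~\cite{MR97} were the first to improve the greedy coefficient $2$. After further work, including~\cite{HJK,DHJKV}, the best coefficient is now $1.3332$, due to Wang~\cite{Wang}. The conjectured bound for sets of pairwise conflicting edges was recently proved by Lu, Qiao, Ying and Song~\cite{LQYS}.

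For bipartite graphs, Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST90} conjectured that $\Delta^2$ colors suffice. Brualdi and Quinn Massey~\cite{BQ} proposed a version that distinguishes the two sides.

\begin{conjecture}[Brualdi--Quinn Massey]\label{conj}
Let $G$ be a bipartite graph with partite sets $A$ and $B$, in which the vertices of $A$ have degree at most $\Delta_A$ and those of $B$ have degree at most $\Delta_B$. Then $\cs(G)\le\Delta_A\Delta_B$.
\end{conjecture}

The conjecture is known when one of the two degree bounds is at most $3$; see \cite{SY,Nak,HYZ}. For large degrees, Hao, Yang and Yu~\cite{HYY} proved $\cs(G)\le1.676\,\Delta_A\Delta_B$, and Davey, Hurley, de Joannis de Verclos, Kang and Volec~\cite{DHJKV} proved $\cs(G)\le1.6255\,\Delta^2$. Luo, Yu and Zhou~\cite{LYZ} then proved the fractional version of Conjecture~\ref{conj}, together with the bound $(1+o(1))\Delta_A\Delta_B$. For large degrees the exact bound has been obtained only in special situations, such as random bipartite graphs~\cite{DHJKV} and biregular graphs of density greater than $1/2$~\cite{Compat}.

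We prove the exact bound for every set of edges whose size is at most a constant multiple of the number of colors. Nothing is assumed about regularity, about the rest of the graph, or about the ratio $\Delta_A/\Delta_B$.

\begin{theorem}\label{thm}
For every $C>0$ there is $\Delta_0$ with the following property. Let $G$ be as in Conjecture~\ref{conj}, with $\Delta_A,\Delta_B\ge\Delta_0$. Then $\cs(G,F)\le\Delta_A\Delta_B$ for every $F\subseteq E(G)$ with $|F|\le C\Delta_A\Delta_B$.
\end{theorem}

\begin{corollary}\label{cor}
Fix $c>0$ and a positive integer $k$.
\begin{enumerate}
\item Every sufficiently large bipartite graph $G$ of maximum degree $\Delta\ge c|V(G)|$ satisfies $\cs(G)\le\Delta^2$.
\item If $\Delta_A$ and $\Delta_B$ are sufficiently large, then Conjecture~\ref{conj} holds whenever $\Delta_A\ge c|B|$, and also whenever $G$ has no induced matching with $k+1$ edges.
\end{enumerate}
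\end{corollary}

In each case $|E(G)|=O(\Delta_A\Delta_B)$, where we take $\Delta_A=\Delta_B=\Delta$ in (1). For the last case this is the argument of~\cite{FGST89}: a minimal subset of $A$ dominating the non-isolated vertices of $B$ yields an induced matching, so it has at most $k$ vertices.

Theorem~\ref{thm} falls short of the full conjecture for large degrees, because $\Delta_0$ depends on $C$. The proof uses compactness and gives no explicit value of $\Delta_0$.

The obstacle to an exact result is that the conjecture leaves no spare color for complete bipartite graphs or for biregular blow-ups of the $8$-cycle. Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST89} found these graphs as the extremal examples for the induced matching problem. We show that, outside a bounded number of nearly extremal subgraphs, a constant fraction of the colors can be saved. We then color the nearly extremal subgraphs, and all edges leaving them, without losing a single color.

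The paper is organized as follows. In Section~\ref{sec2} we pass to a weighted limit object and transfer to it the first-neighbor lemma of~\cite{LYZ}. In Section~\ref{sec3} we determine when the resulting inequality is tight, which locates the nearly extremal subgraphs. In Section~\ref{sec4} we group the edges in and around these subgraphs into small induced matchings. Grouping the vertices of a near-clique before coloring it is a device familiar from the work of Molloy and Reed~\cite{MRbook}. Theorem~\ref{thm} is proved in Section~\ref{sec5}.

\section{A weighted limit graph}\label{sec2}

From now on we consider a sequence of graphs $G$ as in Conjecture~\ref{conj} with $\Delta_A,\Delta_B\to\infty$, together with sets $F\subseteq E(G)$ such that $|F|\le CK$, where
\[
K=\Delta_A\Delta_B.
\]
Asymptotic notation refers to this sequence, and we pass to subsequences freely. Give every vertex of $A$ measure $1/\Delta_B$ and every vertex of $B$ measure $1/\Delta_A$, and denote this measure by $\mu$. Every neighborhood then has measure at most $1$, and a vertex set of measure $x$ meets at most $xK$ edges.

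We begin with the lemma of Luo, Yu and Zhou.

\begin{lemma}[\cite{LYZ}]\label{first}
Let $H$ be a bipartite graph with partite sets $A'$ and $B'$, and let $A'$ be linearly ordered. The edges that join the non-isolated vertices of $B'$ to their first neighbors can be partitioned into $\max_{a\in A'}d(a)$ induced matchings of $H$.
\end{lemma}

\begin{proof}
Color these edges greedily, in the order of their ends in $A'$. Suppose that $a'b'$ precedes $ab$ and conflicts with it. Since $b$ has no neighbor earlier than $a$, we have $b'\in N(a)\setminus\{b\}$. So at most $d(a)-1$ colors are forbidden for $ab$.
\end{proof}

Let $H$ be an induced subgraph of $G$. A sequence of weightings $w:E(H)\to[0,1]$ is \emph{admissible} if, for each fixed $r$, only $o(K^r)$ induced matchings of $H$ with $r$ edges have weight greater than $1$. The next proof combines regularity with linear programming, in the manner of Haxell and R\"odl~\cite{HR}.

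\begin{lemma}\label{dual}
Suppose that $\mu(V(H))=O(1)$, and let $F'\subseteq E(H)$. There is an admissible weighting $w$ that vanishes outside $F'$ and satisfies $w(F')\ge\cs(H,F')-o(K)$.
\end{lemma}

\begin{proof}
Fix $r$ and $d>0$, and let $\epsilon>0$ be much smaller than $d^{r^2+r}/r^2$. Call a pair $(A_i,B_j)$ of density $d_{ij}$ \emph{regular} if $|e(X,Y)-d_{ij}|X||Y||\le\epsilon|A_i||B_j|$ for all $X\subseteq A_i$ and $Y\subseteq B_j$. By Szemer\'edi's regularity lemma, the two sides of $H$ have partitions into boundedly many sets $A_i$ and $B_j$ such that the irregular pairs contain at most an $\epsilon$ fraction of all pairs of vertices. Let $F_{ij}$ be the set of edges of $F'$ between $A_i$ and $B_j$.

A \emph{template} is a sequence $(i_1,j_1),\dots,(i_s,j_s)$ with $1\le s\le r$ such that $(A_{i_u},B_{j_v})$ is regular and has density at most $1-d$ whenever $u\ne v$. Suppose that, for each $u$, we are given a set $E_u\subseteq F_{i_uj_u}$ with at least $d|A_{i_u}||B_{j_u}|$ edges. The number of choices $a_ub_u\in E_u$ with $a_u\not\sim b_v$ for all $u\ne v$ is at least
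\[
\prod_u|E_u|\prod_{u\ne v}(1-d_{i_uj_v})-s^2\epsilon\prod_u|A_{i_u}||B_{j_u}|>0.
\]
To see this, replace the indicators of non-adjacency by their averages one at a time. This is possible because no other factor involves both $a_u$ and $b_v$. Each such choice is an induced matching.

Give the templates nonnegative real weights $y_T$ so that every $(i,j)$ is covered with total weight at least $|F_{ij}|$, counting multiplicity. Let $\lambda$ be the minimum possible value of $\sum y_T$. For each template $T$, extract $\lceil y_T\rceil$ induced matchings of uncolored edges in turn, omitting an entry $(i,j)$ if fewer than $d|A_i||B_j|$ edges of $F_{ij}$ are still uncolored. At the end $O(dK)$ edges are uncolored, and each receives a color of its own. Thus $\cs(H,F')\le\lambda+O(dK)+O(1)$.

By duality there are $w_{ij}\in[0,1]$ with $\sum w_{ij}|F_{ij}|=\lambda$ such that every template has weight at most $1$. Give weight $w_{ij}$ to the edges of $F_{ij}$. An induced matching with $s\le r$ edges and weight greater than $1$ does not follow a template. So two of its vertices form a non-edge in a pair that is irregular or has density greater than $1-d$. For fixed $s$ there are $O(dK^s)$ such matchings. Finally let $r\to\infty$ and $d\to0$ sufficiently slowly.
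\end{proof}

Let $I$ and $J$ be real intervals, possibly unbounded, with Lebesgue measure also denoted by $\mu$. For a measurable function $W:I\times J\to[0,1]$, put $d(a)=\int W(a,b)\,db$ and $d(b)=\int W(a,b)\,da$, and let
\[
M_r(a_1,b_1,\dots,a_r,b_r)=\prod_iW(a_i,b_i)\prod_{i\ne j}\bigl(1-W(a_i,b_j)\bigr).
\]
A \emph{weighted kernel} is a pair of measurable functions $W,w:I\times J\to[0,1]$ such that all degrees are at most $1$, the product $Ww$ is integrable, and, for every $r$,
\begin{equation}\label{adm}
\Bigl(\sum_{i=1}^rw(a_i,b_i)-1\Bigr)M_r\le0\quad\text{almost everywhere.}
\end{equation}

Let $S_j$ be the set of vertices whose neighbors along edges of $F$ have measure at least $1/j$. Then $\mu(S_j)\le2Cj$. Represent each vertex of $\bigcup_jS_j$ by an interval whose length is its measure, so that $A\cap S_j$ and $B\cap S_j$ are initial segments of two half-lines. Edge sets and weightings become step functions.

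We use the compactness theorem of Lov\'asz and Szegedy~\cite{LS}; see also~\cite{Lov}. Its proof, by successively refined weakly regular partitions and martingale convergence, applies to countably many step functions at once. After passing to a subsequence and ordering the vertices suitably, the segments representing $A\cap S_j$ and $B\cap S_j$ converge to intervals $I_j$ and $J_j$, and each of the step functions converges in the cut norm on every $I_j\times J_j$. Put $I=\bigcup I_j$ and $J=\bigcup J_j$. Let $W$ and $Z$ be the limits of $E(G)$ and $F$. Thus $Z\le W$ and $\int Z\le C$.

\begin{lemma}\label{limit}
If $\cs(G,F)\ge(1-o(1))K$, then the limit can be taken so that there is a weighted kernel $(W,w)$ with $Ww\le Z$ and $\int Ww\ge1$.
\end{lemma}

\begin{proof}
Consider the edges of $F$ whose end in $A$ lies outside $S_j$. For two such edges, direct $e$ to $f$ if the end of $f$ in $A$ is adjacent to the end of $e$ in $B$. Every conflicting pair receives a direction, and all outdegrees are at most $K/j$. So these edges can be colored with $2K/j+1$ colors. The same holds with $A$ and $B$ exchanged. Lemma~\ref{dual} therefore gives an admissible weighting of $G[S_j]$, supported on $F$, with total weight at least $(1-4/j-o(1))K$.

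Include these weightings when taking the limit. Let $U_j$ be the limit of the $j$th one, extended by zero. Then $U_j\le Z$ and $\int U_j\ge1-4/j$. Admissibility and the counting lemma for the cut norm show that, for $w=U_j/W$, the left side of \eqref{adm} has nonpositive integral over every product of measurable sets of finite measure. (Here $0/0=0$.) Hence \eqref{adm} holds for this $w$.

The functions $U_j$ are dominated by the bounded integrable function $Z$. So a subsequence converges weakly in $L^2$ to some $U\le Z$ with $\int U\ge1$. The inequalities \eqref{adm} define a closed convex set of functions $Ww$, so we may take $w=U/W$.
\end{proof}

For a weighted kernel, let $m(b)=d(b)^{-1}\int W(a,b)w(a,b)\,da$, and define $m(a)$ symmetrically. Given $a_1,\dots,a_k\in I$, write $h_i(b)=\prod_{j\le i}(1-W(a_j,b))$ and
\[
\Phi(a_1,\dots,a_k)=\sum_{i=1}^k\int W(a_i,b)w(a_i,b)h_{i-1}(b)\,db+\int m(b)h_k(b)\,db.
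\]

\begin{lemma}\label{forest}
For every $k\ge0$ we have $\Phi(a_1,\dots,a_k)\le1$ almost everywhere. In particular, $\int_Jm\le1$.
\end{lemma}

\begin{proof}
Fix $I'\subseteq I$ and $J'\subseteq J$ of finite positive measure. Let $Y(a_1,\dots,a_k)$ be the first sum in $\Phi$, with the integrals restricted to $J'$. Choose $n$ independent uniform points $b\in J'$, and join each of them to each $a_i$ independently with probability $W(a_i,b)$. For almost every $(a_1,\dots,a_k)$, by \eqref{adm}, every induced matching of this graph almost surely has weight at most $1$. As $n\to\infty$, each $a_i$ has degree at most $(1+o(1))n/\mu(J')$, and the edges in Lemma~\ref{first} have total weight $(Y+o(1))n/\mu(J')$. Hence $Y\le1$.

Now extend $a_1,\dots,a_k$ by an infinite sequence of independent uniform points of $I'$, and take expectations. The new terms contribute $\int_{J'}m'h_k$, where $m'(b)$ is defined like $m(b)$ but with integration over $I'$. Let $I'$ and $J'$ increase to $I$ and $J$, and apply Fatou's lemma.
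\end{proof}

\section{Finding the nearly extremal subgraphs}\label{sec3}

For $I'\subseteq I$ and $J'\subseteq J$, let $\nu(I',J')$ be the supremum of those $r$ for which $M_r>0$ on a subset of $(I'\times J')^r$ of positive measure. Call a pair $(I',J')$ of sets of finite positive measure \emph{tight} if, up to null sets, the restriction of $W$ to $I'\times J'$ takes only the values $0$ and $1$, all its degrees equal $1$, and $\nu(I',J')=\mu(J')$.

\begin{lemma}\label{rigid}
Let $(W,w)$ be a weighted kernel with $\int Ww\ge1$. Then $Ww$ is supported on the union of countably many pairwise disjoint tight pairs.
\end{lemma}

\begin{proof}
Discard the points of degree $0$. Let $\cB$ be the $\sigma$-algebra on $J$ generated by the functions $b\mapsto\int_SW(a,b)\,da$, where $\mu(S)<\infty$. Define $\cA$ on $I$ symmetrically. The generating functions are integrable, so $\mu$ is $\sigma$-finite on both $\sigma$-algebras.

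Conditioning $W$ on $\cB$ in its second variable changes none of the generating functions, and so does not change $W$. The same holds for $\cA$. Thus $W$ is $\cA\otimes\cB$-measurable. We may therefore replace $w$ by its conditional expectation on $\cA\otimes\cB$. This preserves \eqref{adm}, and it preserves the integral of $Ww$ over every set in $\cA\otimes\cB$.

By Lemma~\ref{forest},
\[
1\le\int Ww=\int_Jd(b)m(b)\,db\le\int_Jm\le1.
\]
So $\Phi=1$ when $k=0$, and $d(b)=1$ wherever $m(b)>0$. Next,
\begin{equation}\label{incr}
\Phi(a_1,\dots,a_k,a)-\Phi(a_1,\dots,a_k)=\int W(a,b)\bigl(w(a,b)-m(b)\bigr)h_k(b)\,db.
\end{equation}
The integral of the right side over $a\in I$ is zero, by the definition of $m$. If $\Phi(a_1,\dots,a_k)=1$, then the left side is nonpositive by Lemma~\ref{forest}, so it vanishes. By induction, \eqref{incr} vanishes almost everywhere for every $k$.

Thus, for almost every $a$, the integrable $\cB$-measurable function $W(a,\cdot)(w(a,\cdot)-m)$ is orthogonal to almost every product $\prod_{j\le k}W(a_j,\cdot)$, including the empty product. Integrating over the $a_j$, we see that it is orthogonal to all products of generators of $\cB$. By the monotone class theorem it is zero. Together with the symmetric argument, this gives
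\[
w(a,b)=m(a)=m(b)\quad\text{for almost every $(a,b)$ with $W(a,b)>0$.}
\]

Almost every point with $m>0$ has degree $1$, and $m$ is constant on its neighborhood. Since $m$ is integrable, it takes only countably many positive values $\tau$, and the level sets $I_\tau$ and $J_\tau$ have finite positive measure. No edges of $W$ leave a pair $(I_\tau,J_\tau)$. Write $\nu_\tau=\nu(I_\tau,J_\tau)$. By \eqref{adm},
\[
\sum_\tau\tau\nu_\tau\le1=\sum_\tau\tau\mu(J_\tau).
\]
On the other hand, Lemma~\ref{forest}, applied to $I_\tau\times J_\tau$ with constant weight $1/\nu_\tau$, gives $\mu(J_\tau)\le\nu_\tau$. So equality holds for every $\tau$.

Finally, suppose that $0<W<1$ on a subset of $I_\tau\times J_\tau$ of positive measure. By Jensen's inequality, this subset contains a positive measure of $r\times r$ grids for every $r$. Then $\nu_\tau=\infty$, a contradiction.
\end{proof}

The next lemma is a measurable form of the characterization in~\cite{FGST89}.

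\begin{lemma}\label{classify}
On a tight pair, $W$ is a blow-up of a finite graph whose components are single edges and $8$-cycles. Every class of the blow-up has positive measure.
\end{lemma}

\begin{proof}
Denote the pair by $(I,J)$, and put $\nu=\nu(I,J)=\mu(J)=\mu(I)$. We regard neighborhoods up to null sets, and call two points \emph{twins} if they have the same neighborhood.

Choose infinite sequences of independent uniform points in $I$ and in $J$, and call their terms \emph{samples}. Almost surely the samples span no induced matching with $\nu+1$ edges. Also, a Boolean combination of finitely many neighborhoods of samples contains a sample if and only if it has positive measure. Call a finite set $\cS$ of samples in $I$ \emph{irredundant} if each member has a sample neighbor adjacent to no other member. An irredundant set has at most $\nu$ members. Every finite set of samples in $I$ has an irredundant subset with the same union of neighborhoods.

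Let $b\in J$ be a sample, and let $T$ be its set of twins. If $\mu(T)=1$, then all neighbors of $b$ are twins. Suppose that $\mu(T)<1$. Every point of $J\setminus T$ has a positive measure of neighbors outside $N(b)$. So, for every small $\eta>0$, there is an irredundant set $\cS$, disjoint from $N(b)$, whose neighborhoods cover $J\setminus T$ apart from measure $\eta$. Then $|\cS|\ge\nu-\mu(T)-\eta>\nu-1$, so $|\cS|=\nu$. Put $f=\sum_{u\in\cS}\one_{N(u)}$.

Let $a\in N(b)$ be a sample. The set $\cS\cup\{a\}$ is not irredundant, and $b$ is adjacent only to $a$ in this set. So the neighborhood of some $\hat a\in\cS$ is covered by the other neighborhoods. After $\hat a$ is replaced by $a$, we have $\nu$ sets of measure $1$ that cover $J$ apart from measure $\eta$. Hence
\begin{equation}\label{exch}
\bigl\|f-\one_{N(\hat a)}+\one_{N(a)}-1\bigr\|_1\le2\eta.
\end{equation}
There are only $\nu$ choices for $\hat a$, and $\eta$ is arbitrarily small. So the samples in $N(b)$ have at most $\nu$ distinct neighborhoods.

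The same holds with $I$ and $J$ exchanged. Thus $W$ is a blow-up of a countable graph $\Gamma$ of maximum degree at most $\nu$, whose vertices are twin classes of positive measure. Every class is adjacent to a class of measure at least $1/\nu$, so $\Gamma$ is finite.

We may now repeat the argument with $\eta=0$. Since $f=0$ on $T$ and $\int f=\mu(J)$, there is a class $S$ on which $f\ge2$. By \eqref{exch}, we have $f=2$ on $S$, and $S\subseteq N(\hat a)$ for every $a$. So there are only two choices for $\hat a$, and $\hat a$ determines $N(a)$. Hence $\Gamma$ has maximum degree at most $2$.

If a class has only one neighbor in $\Gamma$, then that neighbor has measure $1$, and the component is a single edge. Such a component has measure $1$ on each side and induced matching number $1$. Every other component is a cycle of length $2k$, where $k\ge3$ because $\Gamma$ has no twins. It has measure $k/2$ on each side and induced matching number $\lfloor2k/3\rfloor$. We have $\lfloor2k/3\rfloor\ge k/2$, with equality only for $k=4$. Since $\nu=\mu(J)$, every cycle has length $8$.
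\end{proof}

We return to the sequence $G$. A \emph{complete block} consists of two \emph{classes} $P\subseteq A$ and $Q\subseteq B$ such that
\[
\mu(P),\mu(Q)\to1\qquad\text{and}\qquad e(P,Q)=(1-o(1))K.
\]
An \emph{octagonal block} consists of disjoint classes $V_i$, $i\in\mathbb Z_8$, lying alternately in $A$ and $B$, such that
\[
\mu(V_i)\to x_i>0,\qquad x_{i-1}+x_{i+1}=1,\qquad e(V_i,V_{i+1})=(x_ix_{i+1}+o(1))K.
\]
We call $P$ and $Q$ \emph{adjacent} classes, and likewise $V_i$ and $V_{i+1}$.

\begin{lemma}\label{decomp}
Along some subsequence, there are a constant $\varepsilon>0$ and a fixed number $t\ge0$ of disjoint blocks such that the edges of $F$ with no end in a block can be partitioned into at most $(1-\varepsilon)K$ induced matchings.
\end{lemma}

\begin{proof}
Given a finite family of disjoint blocks along a subsequence, divide the number of edges of $F$ inside the blocks by $K$, and call the lower limit of this ratio the \emph{load} of the family. Every load is at most $C$. Choose a subsequence and a family whose load is within $1/4$ of the supremum. Delete the vertices of these blocks, obtaining $G'$ and $F'$.

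If the conclusion fails, then $\cs(G',F')\ge(1-o(1))K$. Apply Lemmas~\ref{limit}, \ref{rigid} and~\ref{classify} to $G'$ and $F'$. They give finitely many disjoint blow-ups of edges and $8$-cycles on which the integral of $Ww$, and hence of $Z$, exceeds $1/2$. Approximating their classes by unions of the intervals that represent vertices, we obtain disjoint blocks of $G'$ with load greater than $1/2$. This contradicts the choice of the family.
\end{proof}

\section{Grouping the edges around the blocks}\label{sec4}

Fix blocks as in Lemma~\ref{decomp}. Let $\theta\in(0,1]$ be a lower bound for all the limits $x_i$, and put
\[
\rho=\frac{\theta^2}{200(t+1)}.
\]
We say that a vertex $v$ \emph{misses} $x$ of a set $S$ on the opposite side if $\mu(S\setminus N(v))=x$.

\subsection{Adjusting the blocks}
In each octagonal block, replace $V_i$ by the set of all vertices on its side that miss at most $\rho$ of the original $V_{i-1}\cup V_{i+1}$. In each complete block, replace $Q$ by the set of all vertices of $B$ that miss at most $\rho$ of $P$.

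Next, for each complete block, list the numbers $\mu(Q\setminus N(a))$, $a\in A$, in nondecreasing order, and mark the $\Delta_B$th number if there is one. Among the $t+1$ values $\delta=4^{-j}\rho/10$ with $0\le j\le t$, there is one for which $(\delta,4\delta]$ contains no marked number. Fix it, passing to a subsequence. Replace $P$ by the set of vertices that miss at most $\delta$ of $Q$. The \emph{fringe} $P^+$ of the block is the set of vertices that miss more than $\delta$ but at most $4\delta$ of $Q$. By the choice of $\delta$,
\begin{equation}\label{dich}
\text{either}\quad|P|\ge\Delta_B\quad\text{or}\quad|P|+|P^+|<\Delta_B.
\end{equation}
In the first case we call the block \emph{crowded}.

The degree bounds imply that only $o(K)$ edges meet an original block without joining two adjacent classes. So every class has changed by a set of measure $o(1)$, and every fringe has measure $o(1)$. All classes and fringes are pairwise disjoint, since a vertex in two of them would have a neighborhood of measure greater than $1$. From now on, ``block'' refers to the adjusted blocks. They have the following properties.
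\begin{itemize}
\item[(P1)] A vertex of a block misses at most $2\rho$ of the union of the adjacent classes, and its other neighbors have measure at most $2\rho$. For a vertex in a class $P$, these bounds improve to $\delta$ and $2\delta$.
\item[(P2)] A vertex on the side of a class $Q$ or $V_i$, but not in that class, misses more than $\rho-o(1)$ of the union of the adjacent classes.
\end{itemize}

An edge is \emph{inner} if it joins adjacent classes of a block. A non-adjacent pair of vertices in adjacent classes is a \emph{gap}. A \emph{boundary edge} is an edge that meets a block and is not inner. There are $o(K)$ gaps and $o(K)$ boundary edges.

Choose $\gamma=o(1)$ tending to zero sufficiently slowly. Call a vertex \emph{heavy} if its neighbors along boundary edges have measure greater than $\gamma$, or if it was removed from a block during the adjustment. Otherwise call it \emph{light}. The heavy vertices have measure $o(1)$. An edge is \emph{exceptional} if it is a boundary edge, or if it meets no block and has a heavy end. There are $o(K)$ exceptional edges.

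\subsection{Bundles}
We shall put the exceptional edges into small disjoint induced matchings, called \emph{bundles}, each of which will receive a color of its own. To avoid wasting this color in a block, we add inner edges to the bundle. The delicate case is that of an edge leaving a complete block, where the added edge must use one of a few prescribed vertices. We choose these vertices by means of the following theorem.

\begin{theorem}[Borodin, Kostochka and Woodall~\cite{BKW}]\label{bkw}
Suppose that each edge $uv$ of a bipartite multigraph has a list of at least $\max\{d(u),d(v)\}$ colors. Then the multigraph has a proper edge-coloring from these lists.
\end{theorem}

Let $X=(P,Q)$ be a complete block. A \emph{column edge} of $X$ is an edge $ub$ with $b\in Q$ and $u\notin P$. It is \emph{near} if $u\in P^+$, \emph{linking} if $u$ belongs to another complete block, and \emph{far} otherwise. Some column edges $ub$ will be given a \emph{host} $a\in P\setminus N(b)$, and distinct edges at $b$ will always have distinct hosts. By (P1), a vertex is then the host of at most $\delta\Delta_A$ edges.

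\medskip\noindent\emph{Step 1.} At every vertex $b$, give hosts to as many far edges as possible.

\medskip\noindent\emph{Step 2.} Let $Y=(P,Q)$ be a complete block. A far edge $ub$ of another block is \emph{risky for $Y$} if it has a host and $u\in P^+$. If $Y$ is not crowded, then at each $u\in P^+$ select $|Q\setminus N(u)|$ risky edges, or all of them if there are fewer. If $Y$ is crowded, select none. The risky edges that are not selected are \emph{wasted in $Y$}.

Form one bipartite multigraph from the selected edges of all blocks. For each selected edge $ub$ with host $a$, it has an edge between $u$ and $a$, with list $Q\setminus N(u)$, where $Q$ comes from the block whose fringe contains $u$. The length of this list is at least the degree of $u$ in the multigraph. It also exceeds $\delta\Delta_A$, which bounds the degree of $a$.

Theorem~\ref{bkw} thus assigns to each selected edge $ub$ a \emph{target} $z\in Q\setminus N(u)$. Selected edges with the same end $u$ have distinct targets, and so do selected edges with the same host. If the target $z$ is adjacent to the host $a$, then $az$ is a linking column edge of $Y$, and we \emph{merge} $az$ with $ub$. No edge is merged twice.

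\medskip\noindent\emph{Step 3.} At every vertex $b$, give the remaining hosts to as many unmerged linking edges as possible.

\medskip
There will be one bundle for each exceptional edge $f$, except that a merged linking edge joins the bundle of the edge with which it was merged. Let $\beta=o(K)$ be the number of bundles.

\begin{lemma}\label{bundles}
The bundles can be chosen as disjoint induced matchings, consisting of these exceptional edges and of inner edges, so that the following hold.
\begin{enumerate}
\item For every complete block $(P,Q)$, each bundle contains an edge meeting $P$, a column edge of this block that has no host, or an edge wasted in this block.
\item For every octagonal block, each bundle contains at least two edges meeting the block. If $m$ edges have exactly one end in the block, then at least $\theta m/2$ bundles contain three edges meeting it.
\item The bundles contain $o(K)$ edges in total. At each vertex, the inner edges used in bundles lead to a set of measure at most $2\delta$.
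\end{enumerate}
\end{lemma}

\begin{proof}
We build the bundles one at a time, each with $O(t+1)$ edges. At any moment, call a light vertex of a block \emph{fresh} if the inner edges already used at it lead to a set of measure less than $\delta/2$. Only $o(K)$ edges are ever used, so all but measure $o(1)$ of each block is fresh.

The \emph{frame} of $f$ consists of the ends of $f$, together with its host and its target if it has them. The frame induces only $f$ and the edge merged with $f$, if there is one. Every further vertex of the bundle will be chosen fresh. A vertex is used at most $\delta\Delta_A$ times as a host and $o(\Delta_B)$ times as a target, so (3) will hold.

Each further vertex must be non-adjacent to the frame and to the vertices chosen earlier, apart from its partner. The earlier fresh vertices are light, so they exclude only measure $o(1)$ outside the classes adjacent to their own. Moreover, two sets of measure at least $\delta/2$ in adjacent classes span $\Omega(K)$ edges, and hence an unused one. It therefore suffices to find enough vertices with no neighbor in the frame.

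\smallskip
\emph{Hosts and targets.} Suppose that $f=ub$ is a column edge of $(P,Q)$, that it has host $a$, and that it is not merged. Add an unused inner edge $ab'$ with $b'\not\sim u$. This is possible because $u$ misses more than $4\delta$ of $Q$, while $a$ misses at most $\delta$ and has used at most $2\delta$. If $f$ also has a target $z$, add an unused inner edge at $z$ whose other end is not adjacent to $b$. This is possible by (P1).

\smallskip
\emph{Other complete blocks.} Suppose that $(P,Q)$ contains no vertex of the frame and that $f$ is not wasted in it. We add one inner edge of this block. If $f$ has no host, then its ends miss more than $\rho-o(1)$ of $P$ and more than $\delta$ of $Q$, which suffices.

Suppose that $f=ub$ has a host $a$. Then $u\notin P^+$, since otherwise $f$ would be wasted here or have its target here. So $u$ misses more than $4\delta$ of $Q$, and $a$ is adjacent to at most $2\delta$ of $Q$. The vertex $b$ and a possible target lie in other blocks, so together they are adjacent to at most $4\rho$ of $P$. Again an edge can be added. These choices give (1).

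\smallskip
\emph{Octagonal blocks.} Say that a vertex \emph{saturates} a class on the opposite side if it misses less than $\rho/3$ of that class. By (P2), a vertex outside the block does not saturate both $V_i$ and $V_{i+2}$.

A class saturated by neither end of $f$ contains a set of measure at least $\delta$ with no neighbor in the frame. Indeed, a host excludes at most $2\delta$, and $\rho/3\ge3\delta$. If there is a target, then both frame vertices in $B$ lie in complete blocks, and together they exclude at most $4\rho$. We distinguish three cases, using the symmetry of the $8$-cycle.
\begin{itemize}
\item Suppose that $f$ has no end in the block. Each end of $f$ leaves a pair of classes $V_i,V_{i+4}$ unsaturated. So, for some $j$, we can add one edge between $V_j$ and $V_{j+1}$ and one between $V_{j+4}$ and $V_{j+5}$.
\item Suppose that $f$ joins $V_0$ to $V_3$. Add an edge between $V_5$ and $V_6$, using (P1).
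\item Suppose that $f$ joins $V_0$ to a vertex $y$ outside the block. If $y$ saturates neither $V_2$ nor $V_6$, add one edge between $V_2$ and $V_3$ and one between $V_5$ and $V_6$. Otherwise $y$ does not saturate $V_4$, and we add an edge between $V_3$ and $V_4$.
\end{itemize}
Consider a vertex $y$ outside the block. If it saturates no class, then all its edges to the block receive two added edges. If it saturates $V_i$, then its edges to $V_i$ receive two added edges, and these form at least a $\theta/2$ fraction of its edges. This proves (2).
\end{proof}

\subsection{The remaining inner edges}
Call an inner edge \emph{free} if it lies in no bundle. We show that the free edges of each block can be partitioned into at most $K-\beta$ induced matchings of size at most $3$, which we call \emph{units}. For complete blocks we need the following observation.

\begin{lemma}\label{pairs}
Let $(P,Q)$ be a complete block and let $k$ be a positive integer. If at least $\Delta_A/2$ vertices of $Q$ each lie in at least $k$ gaps, then the block contains $2k\Delta_A$ disjoint pairs of non-conflicting free edges. The same holds with $(Q,\Delta_A)$ replaced by $(P,\Delta_B)$.
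\end{lemma}

\begin{proof}
Form a set $R$ by taking $k$ gaps at each of $\lceil\Delta_A/2\rceil$ vertices of $Q$. Call an ordered pair of gaps $(a,b),(a',b')\in R$ \emph{good} if $ab'$ and $a'b$ are both free edges. These two edges do not conflict.

By (P1) and Lemma~\ref{bundles}(3), for each $a$ there are at most $3\rho\Delta_A$ vertices $b'\in Q$ such that $ab'$ is not a free edge. So at most $2|R|\cdot3\rho\Delta_Ak\le12\rho|R|^2$ ordered pairs are not good, and at least $|R|^2/2$ are good. Each edge arises from at most $4\rho\Delta_Ak$ ordered pairs. A maximal disjoint family therefore has size at least
\[
\frac{|R|^2}{16\rho\Delta_Ak}\ge\frac{k\Delta_A}{64\rho}\ge2k\Delta_A.
\]
The other statement is symmetric.
\end{proof}

\begin{lemma}\label{complete}
The free edges of a complete block can be partitioned into at most $K-\beta$ units.
\end{lemma}

\begin{proof}
Let the block be $(P,Q)$, and write $p=|P|$, $q=|Q|$ and $h=|P^+|$. For $b\in Q$, let $g(b)=|P\setminus N(b)|$. Let $n_0$ be the number of free edges, $n_1$ the number of column edges without a host, and $n_2$ the number of edges wasted in the block. At most $p\Delta_A$ edges meet $P$, so Lemma~\ref{bundles}(1) gives
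\begin{equation}\label{count}
n_0+\beta\le p\Delta_A+n_1+n_2.
\end{equation}
A vertex $b\in Q$ lies in at most $\Delta_B-p+g(b)$ column edges.

Suppose first that the block is not crowded, so that $h\le\Delta_B-p$. If $g(b)$ edges at $b$ have hosts, then at most $\Delta_B-p$ column edges at $b$ have none. Otherwise, every column edge at $b$ without a host is near or merged. A fringe vertex adjacent to $b$ accounts for one near edge. A fringe vertex not adjacent to $b$ accounts for at most one merged edge, because its selected edges have distinct targets. So there are at most $h$ such edges. In both cases we obtain $n_1\le q(\Delta_B-p)$.

A fringe vertex $u$ has at most $\Delta_A-q+|Q\setminus N(u)|$ neighbors outside $Q$. Hence $n_2\le h(\Delta_A-q)^+$. Now \eqref{count} gives
\begin{align*}
n_0+\beta&\le K-(\Delta_B-p)(\Delta_A-q)+(\Delta_B-p)(\Delta_A-q)^+\\
&=K+(\Delta_B-p)(q-\Delta_A)^+.
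\end{align*}
If $q\le\Delta_A$, single edges serve as units. Otherwise every vertex of $P$ lies in at least $q-\Delta_A$ gaps. Lemma~\ref{pairs} then provides $2(q-\Delta_A)\Delta_B$ disjoint pairs, and each pair saves one unit.

Suppose now that the block is crowded, and put $s=p+h-\Delta_B\ge h$. There are at most $g(b)$ column edges at $b$, and no vertex of $Q$ is a target. So every column edge without a host is near. All edges counted by $n_1+n_2$ therefore meet the fringe, and
\[
n_0+\beta\le(p+h)\Delta_A=K+s\Delta_A.
\]
We may assume that $s>0$. If $b\in Q$ is non-adjacent to $g'(b)$ fringe vertices, then its degree bound gives $g(b)\ge s-g'(b)$. Since $\sum_bg'(b)\le4\delta\Delta_Ah\le4\delta\Delta_As$, at least $\Delta_A/2$ vertices $b$ have $g(b)\ge s/2$. Lemma~\ref{pairs} provides the required $s\Delta_A$ pairs.
\end{proof}

\begin{lemma}\label{octagon}
The free edges of an octagonal block can be partitioned into at most $K-\beta$ units.
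\end{lemma}

\begin{proof}
Let $T$ be the number of edges meeting the block, $m$ the number with exactly one end in it, and $N$ the number of its gaps. Let $c$ be the number of \emph{chords}, that is, edges between some $V_i$ and $V_{i+3}$. Let $D$ be the sum, over the vertices of the block, of the degree bound minus the degree.

Put $\mu_i=\mu(V_i)$, $y_i=\mu_i-\frac12$ and $r_i=y_{i-1}+y_{i+1}$. Then $r_i=o(1)$. Summing the degrees gives
\begin{align*}
T&=K\Bigl(\sum_i\mu_i-\sum_i\mu_i\mu_{i+1}\Bigr)+N-c-D\\
&=2K-K\sum_iy_iy_{i+1}+N-c-D.
\end{align*}
The nonzero adjacency eigenvalues of the $8$-cycle have absolute value at least $\sqrt2$, so $|\sum y_iy_{i+1}|\le\sum r_i^2$. Summing the degrees in $V_i$ alone gives $K\mu_i|r_i|\le N+m+c+D$. Hence $K\sum r_i^2=o(N+m+c+D)$, and
\begin{equation}\label{T}
T\le2K+2N+\theta m/2.
\end{equation}

For each gap $v_iv_{i+1}$, with $v_j\in V_j$, we form two units of the form
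\[
\{v_{i-1}v_i,\ v_{i+1}v_{i+2},\ v_{i+4}v_{i+5}\}.
\]
Such a triple is an induced matching if its vertices span no chord. We choose the four new vertices fresh, as in Lemma~\ref{bundles}, now counting the edges of earlier triples as used. This is possible because $N=o(K)$ and every class has measure at least $\theta-o(1)$. At a prescribed vertex, gaps exclude measure at most $2\rho$, chords exclude at most $2\rho$, and used edges exclude at most $5\rho$.

By Lemma~\ref{bundles}(2) and \eqref{T}, the number of free edges still left is at most
\[
T-2\beta-\theta m/2-6N\le2(K-\beta-2N).
\]
It suffices to partition them into non-conflicting pairs and at most one single edge. Set one edge aside if their number is odd, and let $E_i$ be the set of remaining edges between $V_i$ and $V_{i+1}$. Then $|E_i|\ge\theta^2K/2$. Since $x_{i+4}=x_i$, we also have $|E_i|-|E_{i+4}|=o(K)$. An edge of $E_i$ can conflict with an edge of $E_{i+3}\cup E_{i+4}\cup E_{i+5}$ only through a chord. So it conflicts with at most $4\rho K\le\theta^2K/50$ such edges.

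The vector $(|E_i|-|E_{i+4}|)_{0\le i\le3}$ has even coordinate sum. As $j$ ranges over $\mathbb Z_8$, removing one edge from each of $E_j$ and $E_{j+3}$ changes this vector by
\[
\pm(1,-1,0,0),\quad\pm(0,1,-1,0),\quad\pm(0,0,1,-1),\quad\pm(1,0,0,1).
\]
These vectors generate all integer vectors with even coordinate sum. By removing $o(K)$ non-conflicting pairs of this kind, we can therefore arrange that $|E_i|=|E_{i+4}|$ for every $i$. Every edge now conflicts with fewer than half of the edges in the opposite set. Hall's theorem pairs $E_i$ with $E_{i+4}$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec5}

Suppose that the theorem fails for some $C$. Then there is a sequence as in Section~\ref{sec2} with $\cs(G,F)>K$ throughout. Take blocks as in Lemma~\ref{decomp}, and construct bundles and units as in Section~\ref{sec4}. We color the edges of $F$ with $K$ colors in three stages.

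First consider the edges of $F$ that are neither inner nor exceptional. Their ends are light and lie outside both the original and the adjusted blocks. By Lemma~\ref{decomp}, these edges can be colored with $(1-\varepsilon)K$ colors. Split the color classes so that each has at most $s=\lceil2C/\varepsilon\rceil$ edges. Since $|F|\le CK$, at most $(1-\varepsilon/2)K$ colors are then in use.

Second, give the $\beta=o(K)$ bundles distinct unused colors. These colors are never used again. Let $\Omega$ be the set of the other $K-\beta$ colors.

Third, treat the blocks one at a time, giving the units of each block distinct colors from $\Omega$. Let $X$ be the current block. No edge meeting $X$ has yet received a color from $\Omega$. A unit of $X$ has at most six vertices, so by (P1) it conflicts with at most $12\rho K$ edges disjoint from $X$. Hence each unit has at least $K/2$ colors of $\Omega$ available.

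A color of $\Omega$ appears on at most $s$ edges from the first stage and on at most $3t$ inner edges of other blocks. The neighbors in $X$ of the ends of these edges have measure at most $2s\gamma+12t\rho$, which is less than $1/2$ for all large members of the sequence. Hence each color is unavailable for fewer than $K/2$ units.

It follows that a nonempty set of at most $K/2$ units has at least $K/2$ available colors. For a set of more than $K/2$ units, every color of $\Omega$ is available for some member. By Lemmas~\ref{complete} and~\ref{octagon}, the block has at most $|\Omega|$ units. So Hall's theorem gives its units distinct available colors.

When all blocks have been treated, every edge of $F$ has one of $K$ colors, and every color class is an induced matching of $G$. This contradicts $\cs(G,F)>K$. \qed

\end{document}
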